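\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Global stability by the maximum principle]{Global stability for a coupled physics inverse problem\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Alessandrini's H\"older stability estimate for the recovery of $q$ from the datum $qu^2$, where $u$ is one solution, of arbitrary sign, to $\Delta u+qu=0$. The maximum principle gives in a few lines a pointwise bound on the error in $|u|$. The unique continuation estimate which completes the argument is proved in full, without Muckenhoupt weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set, and let $u$ be a real valued solution to
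\begin{equation}\label{sch}
\Delta u+qu=0\quad\text{in }\Omega .
\end{equation}
This note concerns the determination of the positive coefficient $q$ from the values of $qu^2$ in $\Omega$ and of $|u|$ on $\partial\Omega$. The problem is a model for microwave imaging under ultrasonic perturbation, see Ammari, Capdeboscq, de Gournay, Rozanova-Pierrat and Triki \cite{acgrt}, where $u$ is the electric field. Uniqueness and local stability are due to Triki \cite{triki}.

Alessandrini \cite{ale} proved global H\"older stability for coefficients which are merely measurable, with no spectral assumption and no restriction on the zeros of $u$. Further estimates were obtained by Choulli and Triki \cite{ct1,ct2}, see also Choulli \cite{cho}. Those in \cite{ct1,ct2} do not contain Alessandrini's theorem, since they require Lipschitz coefficients and a well posed Dirichlet problem.

The proof in \cite{ale} has two parts. The first is a weighted integral bound on $|u_1|-|u_2|$, where $u_1,u_2$ are solutions with close data. It comes from energy estimates on each component of the complement of the two nodal sets. The second is the integrability of a negative power of $|u|$. It rests on three quoted results: propagation of smallness in Lipschitz domains \cite{arrv}, the doubling inequality of Garofalo and Lin \cite{gl}, and the theory of Muckenhoupt weights \cite{cf}.

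Our main observation is that the first part reduces to one application of the maximum principle, which moreover gives a pointwise bound. Indeed, $|u_1|-|u_2|$ is subharmonic wherever it exceeds the error allowed on the boundary. The favourable sign behind this fact is known. It underlies the comparison principle for singular equations such as $-\Delta v=f/v$, see Crandall, Rabinowitz and Tartar \cite{crt}, and it is used for exact data in \cite[Section 4]{ct1}. The idea of avoiding the nodal sets by truncating at the level of the error comes from \cite{ale}.

The second part cannot be dispensed with, because $q$ can be altered on the zero set of $u$ without affecting the data. We derive what is needed from one growth inequality and a count of cubes. The ideas there are known, and are credited in Section 4. The only facts on elliptic equations that we quote are the maximum principle and interior regularity.

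We keep the a priori assumptions of \cite{ale}. Given $K\ge1$ and $E,H>0$, the coefficient $q\in L^\infty(\Omega)$ and the weak solution $u\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ to \eqref{sch} shall satisfy
\begin{gather}
K^{-1}\le q\le K\quad\text{a.e. in }\Omega,\label{K}\\
\int_\Omega\left(u^2+|\nabla u|^2\right)\le E^2,\label{E}\\
\int_\Omega qu^2\ge H^2.\label{H}
\end{gather}

We write $B_r(x)$ for the open ball, $B_r=B_r(0)$, $|\cdot|$ for Lebesgue measure, and
\[
\Omega_d=\{x\in\Omega\mid \operatorname{dist}(x,\partial\Omega)>d\}.
\]
The domain is of \emph{Lipschitz class} with constants $\rho,M>0$ if each $P\in\partial\Omega$ is the origin of orthonormal coordinates $(x',x_n)$ in which, inside the cylinder $\{|x'|<\rho/M,\ |x_n|<\rho\}$, the set $\Omega$ is given by $x_n>Z(x')$. Here $Z$ is a Lipschitz function with $Z(0)=0$ and $\|Z\|_\infty+\rho\|\nabla Z\|_\infty\le M\rho$. The dimension $n$ is fixed, and dependence on it is understood.

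\begin{theorem}[Alessandrini \cite{ale}]\label{main}
Let $\Omega$ be of Lipschitz class with constants $\rho,M$. For $i=1,2$, let $q_i\in L^\infty(\Omega)$ and $u_i\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ satisfy \eqref{sch}--\eqref{H}. Suppose that, for some $\varepsilon>0$,
\begin{gather}
\|q_1u_1^2-q_2u_2^2\|_{L^\infty(\Omega)}\le\varepsilon,\label{interr}\\
\big\||u_1|-|u_2|\big\|_{L^\infty(\partial\Omega)}\le\sqrt{K\varepsilon}.\label{bdryerr}
\end{gather}
Then for each $d>0$ we have
\begin{equation}\label{stab}
\|q_1-q_2\|_{L^1(\Omega_d)}\le C\left(\varepsilon^{1/2}+\varepsilon\right)^\eta,
\end{equation}
where $C>0$ and $\eta\in(0,1)$ depend only on $d,K,E,H,\rho,M,|\Omega|$.
\end{theorem}

\begin{remark}
The proof also gives
\begin{equation}\label{pointq}
|q_1-q_2|\,|u_1|\le4K^{3/2}\sqrt\varepsilon\quad\text{a.e. in }\Omega .
\end{equation}
This estimate needs neither \eqref{E}, \eqref{H} nor any regularity of $\partial\Omega$. It yields stability in $L^\infty$, with exponent $1/2$, wherever the datum is bounded away from zero.
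\end{remark}

In Section 2 we deduce Theorem \ref{main} from two estimates, Theorems \ref{point} and \ref{sublevel}. These are proved in Sections 3 and 4.

\section{Proof of the main theorem}

The first estimate says that the boundary bound \eqref{bdryerr} persists in the interior.

\begin{theorem}\label{point}
Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{pointu}
\big||u_1|-|u_2|\big|\le\sqrt{K\varepsilon}\quad\text{in }\Omega .
\end{equation}
\end{theorem}

The second one bounds the measure of the set where a solution is small.

\begin{theorem}\label{sublevel}
Let $\Omega$ be of Lipschitz class with constants $\rho,M$, and let $q,u$ satisfy \eqref{sch}--\eqref{H}. For each $d>0$ there are $C,\delta>0$, depending only on $d,K,E,H,\rho,M,|\Omega|$, such that
\begin{equation}\label{eq:sublevel}
\big|\{x\in\Omega_d\mid |u(x)|<t\}\big|\le Ct^\delta\quad\text{for every }t>0 .
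\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We write
\[
(\sqrt{q_1}-\sqrt{q_2})|u_1|=\big(\sqrt{q_1}|u_1|-\sqrt{q_2}|u_2|\big)-\sqrt{q_2}\big(|u_1|-|u_2|\big).
\]
In absolute value, the first term on the right is at most $\sqrt\varepsilon$, by \eqref{interr} and the inequality $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$. The second is at most $K\sqrt\varepsilon$, by \eqref{pointu}. Multiplying by $\sqrt{q_1}+\sqrt{q_2}\le2\sqrt K$ we obtain \eqref{pointq}.

We use \eqref{pointq} where $|u_1|\ge t$, and $|q_1-q_2|\le K$ elsewhere. By Theorem \ref{sublevel},
\[
\|q_1-q_2\|_{L^1(\Omega_d)}\le4K^{3/2}|\Omega|\frac{\sqrt\varepsilon}{t}+KCt^\delta .
\]
The choice $t^{1+\delta}=\sqrt\varepsilon$ gives \eqref{stab} with $\eta=\delta/(1+\delta)$.
\end{proof}

\section{The pointwise estimate on the electric field}

\begin{proof}[Proof of Theorem \ref{point}]
Let $w=|u_1|-|u_2|$. By symmetry, it suffices to show that the open set
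\[
U=\{x\in\Omega\mid w(x)>\sqrt{K\varepsilon}\}
\]
is empty. By \eqref{K} and \eqref{interr} we have $u_1^2\le K^2u_2^2+K\varepsilon$ almost everywhere, hence everywhere by continuity. Since $u_1^2\ge w^2>K\varepsilon$ in $U$, neither $u_1$ nor $u_2$ vanishes there. Thus $\Delta w=q_2|u_2|-q_1|u_1|$ weakly in $U$, and
\[
|u_2|\,\Delta w=q_1|u_1|\,w-(q_1u_1^2-q_2u_2^2)\ge\frac{w^2}{K}-\varepsilon>0\quad\text{a.e. in }U .
\]
So $w\in C(\overline U)$ is subharmonic in $U$. On $\partial U$ we have $w\le\sqrt{K\varepsilon}$, by the definition of $U$ and by \eqref{bdryerr}. The maximum principle gives $w\le\sqrt{K\varepsilon}$ in $U$, so $U$ is empty.
\end{proof}

\section{Quantitative estimates of unique continuation}

In this section $\Omega,q,u$ are as in Theorem \ref{sublevel}, and
\[
m(x,r)=\int_{B_r(x)}u^2 .
\]
We use interior regularity in the following form: $u\in C^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$, and
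\begin{equation}\label{grad}
\sup_{B_{r/2}(x)}|\nabla u|^2\le C_nr^{-n-2}m(x,r)\quad\text{if }x\in\Omega_r,\ Kr^2\le1,
\end{equation}
with $C_n$ depending only on $n$. See \cite[Theorems 8.8 and 8.17]{gt} for the $W^{2,2}$ regularity and the local bound on $|u|$. The statements on $\nabla u$ follow because $u$ is locally a harmonic function plus the Newtonian potential of a bounded function \cite[Theorem 2.10 and Lemma 4.1]{gt}.

The first lemma will serve both as a three balls inequality and as a doubling inequality. Its proof is the frequency function method \cite{gl}, with the weight of Kukavica \cite{kuk} and the completion of the square of Davey \cite[Lemma 3.2]{dav}. We take the weight to the first power, so that no weighted norm of $u$ appears.

\begin{lemma}[Growth inequality]\label{growth}
If $Kh^2\le1$, $x\in\Omega_h$ and $0<r\le h/3$, then
\begin{equation}\label{eq:growth}
m(x,3r)\,m(x,h/3)\le9\,m(x,r)\,m(x,h)\le 9E^2m(x,r).
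\end{equation}
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{E}. For the first, take $x=0$ and write $m(r)=m(0,r)$. We may assume $m(h)>0$. Let $(r_0,h]$ be the set of radii $r\le h$ with $m(r)>0$. For such $r$, with all integrals taken over $y\in B_r$, set
\[
\omega=r^2-|y|^2,\quad v=2y\cdot\nabla u,\quad g=\tfrac12\omega qu,\quad z=v+g,\quad D(r)=\int\omega|\nabla u|^2 .
\]
Testing \eqref{sch} with $\omega\varphi$ gives $\int\omega\nabla u\cdot\nabla\varphi=\int(z+g)\varphi$ for all $\varphi\in W^{1,2}(B_r)$. The choice $\varphi=u$, and the divergence theorem for $u^2y$, yield
\begin{equation}\label{ident}
D=\int(z+g)u,\qquad rm'-nm=\int(z-g)u .
\end{equation}
The choice $\varphi=v=z-g$, followed by an integration by parts, yields
\begin{align*}
\int(z^2-g^2)&=\int\omega\left(2|\nabla u|^2+y\cdot\nabla|\nabla u|^2\right)\\
&=\int(2r^2-n\omega)|\nabla u|^2=rD'-nD .
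\end{align*}
Hence, by the Cauchy--Schwarz inequality, $N=D/m$ satisfies
\[
rm^2N'=m\int(z^2-g^2)-\Big(\int zu\Big)^2+\Big(\int gu\Big)^2\ge-m\int g^2\ge-K^2r^4m^2 .
\]
As $Kh^2\le1$, we get $N(r)\le N(R)+1$ for $r_0<r\le R\le h$. By \eqref{ident}, the function $F=rm'/m$ equals $n+N-\frac2m\int gu$, and $0\le\frac2m\int gu\le Kr^2\le1$. Therefore
\[
F(r)\le F(R)+2\quad\text{for }r_0<r\le R\le h .
\]
If $r_0$ were positive, $(\log m)'$ would be bounded above on $(r_0,h]$, contradicting $m(r_0)=0$. So $r_0=0$, and for $0<r\le h/3$
\[
\log\frac{m(3r)}{m(r)}=\int_1^3F(sr)\frac{ds}{s}\le\int_1^3\big(F(sh/3)+2\big)\frac{ds}{s}=\log\frac{9\,m(h)}{m(h/3)} .\qedhere
\]
\end{proof}

The regularity of $\partial\Omega$ enters only through the next lemma, which does not involve the equation. Both of its assertions are standard, compare \cite[Section 5]{arrv}. We derive them from the uniform cone property of Chenais \cite{che}.

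\begin{lemma}[Interior subdomains]\label{geom}
There are $h_0,J>0$, depending only on $\rho,M,|\Omega|$, such that for $0<h\le h_0$ the set $\Omega_h$ is connected and
\begin{equation}\label{layer}
\|u\|_{L^2(\Omega)}\le J\left(\|u\|_{L^2(\Omega_h)}+h\|\nabla u\|_{L^2(\Omega)}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=1/(1+M)$ and $b=\frac16\min\{\rho,\rho/M\}$. For each $x\in\Omega$ there is a unit vector $e=e(x)$ such that
\begin{equation}\label{cone}
B_{\kappa s}(y+se)\subset\Omega\quad\text{for all }y\in\Omega\cap B_b(x),\ 0<s\le b .
\end{equation}
Indeed, all these balls lie in $B_{3b}(x)$. If $B_{3b}(x)\subset\Omega$, any $e$ will do. Otherwise $B_{3b}(x)$ contains a point $P\in\partial\Omega$ and lies in the cylinder at $P$. Then the direction of the $x_n$ axis will do, since $Z$ is $M$-Lipschitz.

Let $h\le h_0=\kappa^2b/9$ and $\sigma=2h/\kappa$, so that $\sigma<\kappa b/4$. By \eqref{cone},
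\begin{equation}\label{push}
y+\sigma e(x)\in\Omega_h\quad\text{for all }y\in\Omega\cap B_b(x).
\end{equation}

Suppose that $x,y\in\Omega_h$ and $|x-y|<\kappa b/2$, and let $e=e(x)$. By \eqref{cone}, the closed balls of radius $h$ about $x$ and $y$ stay in $\Omega$ when translated by $se$, $0\le s\le b$, and also $B_{\kappa b}(x+be)\subset\Omega$. So the polygonal path through $x$, $x+be$, $y+be$, $y$ lies in $\Omega_h$. It follows that the open $\kappa b/4$-neighbourhoods of distinct components of $\Omega_h$ are disjoint. By \eqref{push} they cover the connected set $\Omega$, so there is only one component.

Next, writing $u(y)=u(y+\sigma e)-\int_0^\sigma e\cdot\nabla u(y+se)\,ds$, we obtain from \eqref{cone} and \eqref{push}
\[
\|u\|_{L^2(\Omega\cap B_b(x))}\le\|u\|_{L^2(\Omega_h)}+\sigma\|\nabla u\|_{L^2(\Omega)}\quad\text{for all }x\in\Omega .
\]
We sum over $x$ in a maximal $b$-separated subset of $\Omega$. The balls $B_b(x)$ cover $\Omega$. Their number is at most $|\Omega|/|B_{\kappa b/4}|$, because the balls $B_{\kappa b/4}(x+\frac b4e(x))$ are disjoint and lie in $\Omega$. This proves \eqref{layer}.
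\end{proof}

We now combine the usual chain of balls, as in \cite{arrv}, with a subdivision of cubes. The latter is the simplest case of the technique used for Remez inequalities by Logunov and Malinnikova \cite{lm}.

\begin{proof}[Proof of Theorem \ref{sublevel}]
All constants below are positive and depend only on $d,K,E,H,\rho,M,|\Omega|$. Fix
\[
h=\min\Big\{h_0,\ \frac1{\sqrt K},\ \frac d2,\ \frac{H}{2JE\sqrt K}\Big\}\le1 .
\]
Since $\|u\|_{L^2(\Omega)}\ge H/\sqrt K$, inequalities \eqref{E} and \eqref{layer} give $\|u\|_{L^2(\Omega_h)}\ge H/(2J\sqrt K)$.

\smallskip
\emph{Step 1: doubling.} For $x\in\Omega_h$ let $\mu(x)=m(x,h/9)/(9E^2)\le1$. If $x,y\in\Omega_h$ and the balls $B_{h/9}(x)$, $B_{h/9}(y)$ meet, then $B_{h/9}(y)\subset B_{h/3}(x)$. So \eqref{eq:growth} with $r=h/9$ gives
\[
\mu(x)\ge\mu(y)^2 .
\]
Given $x\in\Omega_h$, take a maximal $h/9$-separated subset of $\Omega_h$ containing $x$. It has at most $\nu=|\Omega|/|B_{h/18}|$ points, and the balls of radius $h/9$ about them cover $\Omega_h$. Thus one of these points $y$ has $\mu(y)\ge\mu_0=H^2/(36\nu J^2KE^2)$. As $\Omega_h$ is connected, the balls about $x$ and $y$ are linked by a chain of at most $\nu$ balls of the covering, each meeting the next. Hence $\mu(x)\ge\mu_0^{2^\nu}$.

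In particular $m(x,h/3)\ge c$ on $\Omega_h$ for a constant $c$. We insert this in \eqref{eq:growth}, and set $A=9E^2/c=9^{\beta}$, so that $\beta\ge1$. We find
\begin{equation}\label{doub}
m(x,3r)\le A\,m(x,r),\qquad m(x,r)\ge c\,r^{2\beta}\qquad(x\in\Omega_h,\ 0<r\le h/3).
\end{equation}
Here the second inequality follows by applying the first $j$ times, where $h/3\le3^jr<h\le1$.

\smallskip
\emph{Step 2: each cube has a subcube where $|u|$ is not small.} Let $Q\subset\Omega_h$ be a closed cube with centre $x$ and side $\ell\le\ell_0=h/(3\sqrt n)$, and let $S=\max_Q|u|$. Then $m(x,\ell/2)\le\ell^nS^2$. Also $m(x,\sqrt n\,\ell)\le A^nm(x,\ell/2)$ by \eqref{doub}, since $3^n\ge2\sqrt n$. So \eqref{grad} with $r=\sqrt n\,\ell$, and the lower bound in \eqref{doub}, give
\[
\ell\max_Q|\nabla u|\le C_1S,\qquad S\ge2c_1\ell^\beta
\]
for suitable constants $C_1,c_1$. Fix an integer $L\ge\max\{2,2\sqrt n\,C_1\}$, and split $Q$ into $L^n$ equal closed cubes. On each of them the oscillation of $u$ is at most $S/2$. Therefore, on one which contains a point where $|u|=S$, we have
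\begin{equation}\label{good}
|u|\ge c_1\ell^\beta .
\end{equation}

\smallskip
\emph{Step 3: counting.} Start with the closed cubes of a grid of side $\ell_0$ which meet $\Omega_d$. They lie in $\Omega_h$, so their total measure is at most $|\Omega|$. Split each of them as in Step 2, discard one subcube on which \eqref{good} holds, and repeat with the remaining subcubes.

After $k$ rounds the remaining cubes have total measure at most $(1-L^{-n})^k|\Omega|$. On all the discarded ones we have $|u|\ge t_k$, where $t_k=c_1(\ell_0L^{-k})^\beta$. Define $\delta>0$ by $L^{-\beta\delta}=1-L^{-n}$. If $t_{k+1}<t\le t_k$ for some $k\ge0$, then
\[
\big|\{x\in\Omega_d\mid|u(x)|<t\}\big|\le(1-L^{-n})^k|\Omega|=\Big(\frac{t_{k+1}}{t_1}\Big)^\delta|\Omega|\le\Big(\frac t{t_1}\Big)^\delta|\Omega| .
\]
For $t>t_0$ the resulting bound is trivial. This proves \eqref{eq:sublevel}.
\end{proof}

\end{document}
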